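\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\df}[1]{\textbf{#1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{The critical tie-breaking bias for the coarsening model on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Run zero-temperature Ising Glauber dynamics on $\Z^d$ from independent spins with density $p$ of $+1$, and break ties in favor of $+1$ with probability $q$. Damron, Petrov and Sivakoff proved that the threshold $q_c(p,d)$ for fixation at $+1$ is less than $1$, and asked whether it ever exceeds $1/2$. We show that it does in every dimension $d\ge2$, and we find its behavior as $p\to0$. In the plane, $1-q_c$ is of order $p$. For $d\ge3$, the $(d-1)$-times iterated logarithm of $1/(1-q_c)$ is of order $p^{-2^{d-1}}$. We obtain exponentially fast fixation in every dimension when $q$ is close to $1$. In the plane we obtain it for all $q>\max(q_c,1/2)$, and we prove that $q_c(1/2,2)=1/2$.
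\end{abstract}

\section{Introduction}

In the coarsening model, each site $x\in\Z^d$ carries a spin $\sigma^t_x\in\{-1,+1\}$, which is updated at rate one. An updated spin adopts the strict majority value among its $2d$ neighbors if there is one. Otherwise it becomes $+1$ with probability $q$ and $-1$ with probability $1-q$. At time $0$ the spins are independent and equal to $+1$ with probability $p\in(0,1)$. We write $\P=\P_{p,q}$ for the law of the process, which is stochastically increasing in $p$ and $q$. Throughout, $d\ge2$.

\subsection{Main results}

The model \df{fixates at $\pm1$} if $\sigma_0^t\to\pm1$ almost surely. It \df{fixates exponentially at $+1$} if there are $C,c>0$ such that
\begin{equation}\label{EF}
\P(\sigma_0^s=-1\text{ for some }s\ge t)\le Ce^{-ct}\qquad\text{for all }t\ge0.
\end{equation}
No faster decay is possible, since the left side is at least $(1-p)e^{-t}$. Let $q_c(p,d)$ be the infimum of the $q$ for which the model fixates at $+1$.

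Damron, Petrov and Sivakoff \cite{DPS} proved that $q_c(p,d)<1$ for all $p>0$. Their Question~1 asks whether $1/2<q_c(p,d)<1$ for some $p$ and $d$. Our first theorem answers this for every $d\ge2$ and gives matching bounds on $q_c$. Let $\exp_k$ denote the $k$-fold iterate of the exponential, and put
\[
\eps_d(K,p)=\begin{cases}p/K,&d=2,\\[2pt] 1/\exp_{d-1}\big(Kp^{-2^{d-1}}\big),&d\ge3.\end{cases}
\]

\begin{theorem}\label{main}
For each $d\ge2$ there are $c,C,p_0>0$ such that the following hold for $0<p\le p_0$.
\begin{enumerate}
\item If $1-q\ge\eps_d(c,p)$, the model fixates at $-1$.
\item If $1-q\le\eps_d(C,p)$, the model fixates exponentially at $+1$.
\end{enumerate}
In particular, $\eps_d(C,p)\le1-q_c(p,d)\le\eps_d(c,p)$.
\end{theorem}

Thus no bias $q<1$ can overcome a sufficiently small initial density. By monotonicity in $p$, part 2 also gives \eqref{EF} for every $p>0$ once $q$ is close enough to $1$.

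In two dimensions we can treat all biases $q>1/2$ and all densities.

\begin{theorem}\label{plane}
Let $d=2$, $p\in(0,1)$ and $q>1/2$. Then either $\P(\sigma_0^t=+1)\to0$ as $t\to\infty$, or the model fixates exponentially at $+1$. The second alternative holds if $q>q_c(p,2)$, and it holds if $p\ge1/2$. Consequently
\[
q_c(1/2,2)=1/2.
\]
\end{theorem}

\begin{remark}
We do not identify the best constants in Theorem~\ref{main}. The first alternative in Theorem~\ref{plane} is only convergence in probability; we prove almost sure convergence in the range of Theorem~\ref{main}. We do not decide whether $q_c(p,2)>1/2$ for every $p<1/2$, or whether $q_c(1/2,d)=1/2$ for $d\ge3$.
\end{remark}

\subsection{Background}

For $q=1/2$, Fontes, Schonmann and Sidoravicius \cite{FSS} proved fixation at $-1$ for small $p$, at a stretched exponential rate. Morris \cite{Mo} showed that the threshold in $p$ tends to $1/2$ as $d\to\infty$. The result of \cite{FSS} has been extended to other update rules by Blanquicett \cite{Bl}, and to positive temperature in the plane by Gheissari and Sly \cite{GS}. The multiscale arguments of \cite{FSS,GS} use the fact that a droplet of the minority phase disappears in polynomial or quasi-polynomial time. When $q>1/2$, a plus droplet lives for an exponentially long time, so these arguments do not apply. To our knowledge, fixation at $-1$ was not known for any $p>0$ and $q>1/2$.

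The closest earlier work is \cite{DPS}. For $q$ close to $1$, it bounds the left side of \eqref{EF} by $\exp(-ct/\log^2t)$ when $d=2$, and by $\exp(-t^{1/\beta})$ for any $\beta>\min(d-1,3)$ when $d\ge3$. We reuse its comparison with modified bootstrap percolation, now combined with Holroyd's threshold theorem \cite{Ho}. The exponential rate comes from a reduction to a theorem of Hartarsky and Toninelli \cite{HT} on Toom's cellular automata \cite{To}.

At $p=q=1/2$ and $d=2$, every spin flips infinitely often \cite{NNS}. Camia, De Santis and Newman \cite{CDN} showed in this case that any fixed square is entirely plus with probability at least $1/4-o(1)$ at large times. Lemma~\ref{recur} is a version of their result for general $p$ and $q$, and uses their idea of combining energy dissipation with the Harris inequality. From bootstrap percolation we borrow the lemma of Aizenman and Lebowitz \cite{AL} and the slicing method of Cerf, Cirillo and Manzo \cite{CC,CM}.

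\subsection{Sketch of proof}

Let $d=2$. A plus square of side $m$ lives for time about $e^{\gamma m}$, where $\gamma=\log\frac q{1-q}$. Suppose that it forms with probability about $e^{-\kappa m}$. A much larger square can grow by absorbing such squares while they are alive, and it has time to reach side $e^{\gamma m/2}$. Since it can absorb them anywhere along its boundary, this gives the inequality $\kappa\le\max(2\kappa-\gamma,0)$. Hence $\kappa<\gamma$ forces $\kappa=0$, and then some droplets grow forever. For small $p$ one has $\kappa\le\log(1/p)+O(1)$, which explains the threshold $1-q\asymp p$. This is carried out in Section~\ref{grow}.

Section~\ref{decay2} proves the converse by a Peierls argument. A droplet absorbed along a side, rather than at a corner, wastes part of its perimeter. Its possible positions are limited by the distance that the large droplet can travel before the small one dies. The waste pays for the number of positions when $1-q\ge Cp$.

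For $d\ge3$, the cheapest long-lived droplet is a cube of side two, which requires $2^{d-1}$ initial plus spins. Bootstrap percolation of these cubes gives the iterated exponential. For a face of diameter $M$ to advance, it needs surrounding droplets whose density is at least a negative power of $\log M$. The droplets still alive at time $\sqrt M$ are much rarer than that, so faces stall. Section~\ref{decay3} turns this into an induction on scales.

Section~\ref{prelim} sets up notation, Section~\ref{crit} gives a finite-size criterion for \eqref{EF}, and Section~\ref{finish} assembles the proofs.

\section{Marks and clusters}\label{prelim}

Put $\eps=1-q$, $A_t=\{x:\sigma_x^t=+1\}$, $B_n=[-n,n]^d$ and $\Lambda_n=[0,n-1]^d$, all as subsets of $\Z^d$. Distances and diameters are in the $\ell^\infty$ norm, and connectivity is nearest-neighbor. Constants $c,C$ may change from line to line.

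Give each site four independent Poisson processes of \df{marks}. Let $j$ be the current number of plus neighbors of the site.
\begin{itemize}
\item \df{Up marks} make the site plus if $j\ge d$ (rate $q$; these are \df{growth marks}), or if $j\ge d+1$ (rate $\eps$).
\item \df{Down marks} make the site minus if $j\le d-1$ (rate $q$), or if $j\le d$ (rate $\eps$; these are \df{noise marks}).
\end{itemize}
A mark whose condition fails does nothing. This constructs the model. The configuration is increasing in $A_0$ and in the up marks, and decreasing in the down marks. Events with this monotonicity are called increasing, and they are positively correlated by the Harris inequality. In the \df{process in $Q$}, all sites outside $Q$ are held minus. We write $A^Q_t$ for this process started from $A_0\cap Q$. It increases with $Q$.

As in \cite{FSS}, a nearest-neighbor path $x_0,\dots,x_n$ is \df{chronological} if $x_1,\dots,x_n$ carry marks at increasing times. Disagreements between coupled processes spread only along such paths. Given $x$ and $i$, the probability that a time interval of length $t$ contains such a path with $x_i=x$ is at most
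\begin{equation}\label{speed}
(2d)^n(2t)^n/n!\le e^{-n}\qquad\text{when }n\ge30dt.
\end{equation}

A \df{history} is a right-continuous family $H=(H_s)_{0\le s\le T}$ of finite sets, which changes finitely often and by one site at a time, such that:
\begin{itemize}
\item $H_0\subset A_0$, and a site enters $H$ only at one of its marks;
\item if $x$ has a mark at time $s$ and $x\in H_s$, then applying this mark to the configuration $H_{s-}$ results in a plus at $x$.
\end{itemize}
Sites may leave at any time. Hence $H$ remains a history if we alter the initial spins and marks outside the space-time set $\{(x,s):x\in H_s\}$. The \df{trace} of $H$ is $\bigcup_sH_s$. The diameter and bounding box of $H$ are those of its trace.

For finite $Q$, the family $(A^Q_s)_{s\le T}$ is a history, and it contains every history on $[0,T]$ with trace in $Q$. Each space-time connected component of a history is a history, because a site lies in the same component as its plus neighbors. A \df{cluster} is a space-time connected history with $H_T\ne\emptyset$. It \df{survives to time $t$} if $T\ge t$. By \eqref{speed}, almost surely each $x\in A_t$ lies in $A_t^Q$ for some finite $Q$, and therefore in a cluster surviving to time $t$.

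For $r\ge2$, let $[X]_r$ be the bootstrap closure of $X$: the smallest superset of $X$ such that every site outside it has fewer than $r$ neighbors in it. A finite connected set is \df{$r$-spanned} by $X$ if it can be ordered so that each site lies in $X$ or has at least $r$ earlier neighbors. For finite $X$, the components of $[X]_r$ are $r$-spanned by $X$. The trace of a cluster $H$ is $d$-spanned by $H_0$, and has the same bounding box as $H_0$.

\begin{lemma}[cf.\ \cite{AL}]\label{AL}
\begin{enumerate}
\item An $r$-spanned set of diameter at least $k\ge1$ contains an $r$-spanned set of diameter in $[k,2k]$. The same holds for clusters.
\item If $S$ is $r$-spanned by $X$ and meets the union of two consecutive coordinate hyperplanes, then $S\cap X$ meets this union.
\end{enumerate}
\end{lemma}

\begin{proof}
Add the sites one at a time; for a cluster, first add those of $H_0$ and then follow the history. Adding a site to components of diameter less than $k$ gives a component of diameter at most $2k$. This proves 1. For 2, the first site of $S$ in the two hyperplanes has at most one earlier neighbor.
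\end{proof}

\section{Exponential fixation for $q$ close to 1}\label{crit}

A cellular automaton on $\{0,1\}^{\Z^d}$ is an \df{eroder} if every configuration with finitely many zeros reaches the all-one state in finite time. A set is $K$-connected if it is connected by steps of length at most $K$.

\begin{theorem}[{\cite[Section 9]{HT}}]\label{HT}
Fix $K\ge1$ and a monotone, finite-range, translation-invariant eroder. Start it from all ones, and after each update set each site to zero independently with probability $\delta_0$. If $\delta_0>0$ is small enough, there are $C,c>0$ such that the $K$-connected component of zeros of any given space-time point has diameter at least $n$ with probability at most $Ce^{-cn}$.
\end{theorem}

In \cite{HT} the process starts from its upper invariant measure. Starting from all ones only removes zeros.

\begin{proposition}\label{criterion}
For each integer $K_0\ge1$ there are $\delta>0$ and $L_0$, depending only on $K_0$ and $d$, with the following property. Suppose that for some $L\ge L_0$ and $t_0\ge0$, with $Q=B_{K_0L}$, each of the following events has probability at least $1-\delta$:
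\begin{enumerate}
\item[(a)] $\Lambda_L\subset A^Q_{t_0}$;
\item[(b)] the process in $Q$ started from $\{x\in Q:\sum_ix_i<0\}$ contains $\Lambda_L$ at time $K_0L$.
\end{enumerate}
Then the model fixates exponentially at $+1$.
\end{proposition}

\begin{proof}
Put $K=30dK_0+3$, $\ell=30dK_0L$ and $t_n=t_0+nK_0L$. Let $\eta_n(v)$ be the indicator that the block $Lv+\Lambda_L$ is plus at time $t_n$. Define
\[
Z_0=\Big\{v\in B_K:\sum_iv_i<0\Big\},\qquad Z_i=\{v\in B_K:v_i\ge0\}\quad(1\le i\le d).
\]
Consider the automaton that puts a one at $v$ exactly when some $v+Z_i$, $0\le i\le d$, consists of ones. It is an eroder: upper bounds on the coordinates of the zeros are preserved, while a lower bound on their coordinate sum increases by one at each step.

Call $(v,0)$ good if the translate of (a) by $Lv$ occurs. For $n\ge1$, call $(v,n)$ good if the translate of (b) by $(Lv,t_{n-1})$ occurs and no $\ell$-step chronological path in $[t_{n-1},t_n]$ visits the block of $v$. If $(v,n)$ is good and $\eta_{n-1}=1$ on $v+Z_i$, then $\eta_n(v)=1$. For $i=0$ this follows from (b). For $i\ge1$ it holds because a plus half-space stays plus forever, and no disagreement reaches the block from outside $v+B_K$.

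The good events have bounded range of dependence. By \eqref{speed}, their probability tends to one as $\delta\to0$ and $L_0\to\infty$. By \cite{LSS} they then dominate independent events of probability $1-\delta_0$. So we may run the noisy automaton $\omega$ of Theorem~\ref{HT} from time $-1$ in such a way that $\omega\le\eta$ and $\omega=0$ at every bad point.

Suppose $\sigma_0^s=-1$ for some $s\in(t_{n-1},t_n]$. Trace this spin back to time $t_0$ along a chronological path of minus spins. At each time $t_j\le s$ the path lies in a block with $\omega_j=0$. Between $t_{j-1}$ and $t_j$, either it makes fewer than $\ell$ steps, or all blocks that it visits are bad at level $j$. Hence a $K$-connected set of zeros joins level $0$ to a point within distance $K$ of $(0,n)$. Apply Theorem~\ref{HT} and sum over $n$.
\end{proof}

In \df{modified bootstrap percolation}, a site becomes occupied once it has an occupied neighbor along each of the $d$ axes. Holroyd \cite[Theorem 1]{Ho} proved the following. If $a>\pi^2/6$ and $\ell=\lfloor\exp_{d-1}(a/\rho)\rfloor$, then this process, started from density $\rho$ in $\Lambda_\ell$, fills $\Lambda_\ell$ with probability tending to one as $\rho\to0$.

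Call $v$ \df{occupied} if the process in $2v+\Lambda_2$ is entirely plus at time $1$. These events are independent. The next lemma refines the comparison in \cite[Section 2]{DPS}.

\begin{lemma}\label{mbp}
Let $q\ge1/2$. Each $v$ is occupied with probability at least $c_0p^{2^{d-1}}$, where $c_0=c_0(d)>0$. Let $L=2\ell$ and $t_0=1+L^{d+1}$. Given that the occupied sites of $\Lambda_\ell$ fill it under modified bootstrap percolation, $A^{\Lambda_L}_{t_0}=\Lambda_L$ with probability at least $1-2/L-\eps L^{2d+1}$.
\end{lemma}

\begin{proof}
For $v$ to be occupied, it suffices that the even sites of its cube start plus, that each odd site gets a growth mark by time $1$, and that the cube gets no down mark by time $1$.

Call a set \df{stable} if each of its sites has at least $d$ neighbors in it. In the absence of noise marks, a stable plus set stays plus. A site with $d$ neighbors in such a set joins it at its next growth mark, and the enlarged set is stable. The occupied cubes form a stable set. A cube with a filled neighboring cube along each axis can be added site by site, in order of $\ell^1$ distance from the corner adjacent to all these neighbors. So the time needed to fill $\Lambda_L$ is at most a sum of $L^d$ exponential variables of mean at most $2$. Now use Markov's inequality and a union bound for the noise marks.
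\end{proof}

\begin{proposition}\label{upper}
There is $C=C(d)$ such that, for small $p$ and $\eps\le1/\exp_{d-1}(Cp^{-2^{d-1}})$, the model fixates exponentially at $+1$.
\end{proposition}

\begin{proof}
Take $L=2\lfloor\exp_{d-1}(2/\rho)\rfloor$ with $\rho=c_0p^{2^{d-1}}$. For $C$ large, $\eps\le L^{-2d-2}$. By Holroyd's theorem and Lemma~\ref{mbp}, the probability of (a) tends to one as $p\to0$.

For (b), take $K_0\ge d$. With probability tending to one there are no noise marks in $Q\times[0,K_0L]$. Let
\[
P=\Big\{x:\max_ix_i\le L-1,\ \sum_ix_i\ge-1\Big\}.
\]
A site $x\in P$ with coordinate sum $-1$ lies in the stable plus cube $x-\Lambda_2\subset Q$. Every other $x\in P$ joins the stable plus set at its first growth mark after all the $x-e_i$ have joined. So the time needed to fill $\Lambda_L$ is at most the maximum, over at most $L^dd^{dL}$ directed paths, of a sum of $dL$ independent exponential variables of rate $q$. It exceeds $K_0L$ with probability at most $L^d(2d)^{dL}e^{-K_0L/4}$. Choose $K_0=K_0(d)$ large and apply Proposition~\ref{criterion}.
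\end{proof}

\section{Growth of droplets for $d=2$}\label{grow}

Fix $q_0>1/2$. For $q\in[q_0,1)$ put $\lambda=\eps/q$ and $\gamma=\log(1/\lambda)$. The main result of this section is the following.

\begin{proposition}\label{nucleate}
There is $C_0=C_0(q_0)$ such that, if $q\in[q_0,1)$ and
\begin{equation}\label{finite}
\P(B_{n_0}\subset A_{t_*})>2\lambda^{2(n_0-9n_0^{1/3})}
\end{equation}
for some $n_0\ge C_0$ and $t_*\ge0$, then the model fixates exponentially at $+1$.
\end{proposition}

We need two estimates on corner growth. For a rectangle $R$, let $R^{-r}$ be the result of removing $r$ layers from each side.

\begin{lemma}\label{persist}
Let $1\le k\le r^2$, and let $R$ have sides at least $k+2$. Start the process in $R$ from all plus. It contains $R^{-r}$ throughout $[0,t]$, except with probability at most $te^{C\sqrt k}\lambda^k$. Here $C$ is absolute.
\end{lemma}

\begin{proof}
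Until there are $k$ minus sites in $R$, these sites form four Young diagrams at the corners, which avoid $R^{-r}$. No site is adjacent to two diagrams. Each removable cell is removed at rate $q$, and each addable cell is added at rate $\eps$. This chain on quadruples $Y$ of diagrams is reversible for the weight $\lambda^{|Y|}$. Started from the empty state, it is therefore at $Y$ at any given time with probability at most $\lambda^{|Y|}$. By the classical bound on the partition function, there are at most $e^{C\sqrt k}$ states of size $k-1$. Each jumps to size $k$ at rate at most $(k+3)\lambda$. Integrate over $[0,t]$.
\end{proof}

\begin{lemma}\label{merge}
There are $C_1\ge1$ and $C,c>0$, depending only on $q_0$, as follows. Let $R_1,R_2$ be intersecting rectangles whose bounding box $R$ has sides in $[r^2+2,n]$. Let $s\ge0$ and $T\ge C_1n$. There is an increasing event, determined by the marks in $R\times(s,s+T]$ and of probability at least $1-CTe^{-cr^2}$, on which the following holds for the process in any $Q\supset R$. If $R_1\cup R_2$ is plus throughout $[s,s+C_1n]$, then $R^{-r}$ is plus throughout $[s+C_1n,s+T]$.
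\end{lemma}

\begin{proof}
Take $s=0$. The row and column of $R$ through a point of $R_1\cap R_2$ form a cross contained in $R_1\cup R_2$. Start the process in $R$ from this cross, and hold the cross plus until time $C_1n$. Our event is that this auxiliary process contains $R^{-r}$ throughout $[C_1n,T]$. Its probability increases with $q$, so assume $q=q_0$.

While the cross is held, the minus sites in each of the four remaining rectangles form a Young diagram. Its boundary is a height function $h$ with increments $\pm1$, fixed endpoints and values in $[0,2n]$. Local maxima drop by $2$ at rate $q$, and local minima rise by $2$ at rate $\eps$. We use G\"artner's transform $w_k=\lambda^{-h(k)/2}$ \cite{Ga}; see \cite{GRS} for exponential weights in mixing bounds. Checking a maximum, a minimum and a slope shows that the drift of $w_k$ is
\[
\sqrt{q\eps}\,(w_{k-1}+w_{k+1})-w_k.
\]
Couple the copies started from the full and empty diagrams. The difference between their values of $\sum_kw_k$ is initially at most $2n\lambda^{-n}$. Its mean decays at exponential rate at least $1-2\sqrt{q\eps}>0$. It is at least $\lambda^{-1}-1$ unless the copies agree.

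So for $C_1$ large, except with probability $Ce^{-n}$, the auxiliary process agrees at time $C_1n$ with its version started from all plus. From then on it dominates the ordinary process in $R$ started from all plus at time $0$. Apply Lemma~\ref{persist} with $k=r^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{nucleate}]
For $n\ge n_0$ put
\[
t(n)=t_*+n^2-n_0^2,\qquad F_n=\big\{B_n\subset A_{t(n)}^{B_{3n+D}}\big\},\qquad f(n)=\P(F_n)>0.
\]
Here $D$ is fixed so large that $f(n_0)$ exceeds the right side of \eqref{finite}. Let
\[
\kappa=\liminf_{n\to\infty}\frac{-\log f(n)}{2n}.
\]

\step{Step 1. Doubling.}
Let $n\ge n_0$, $r=\lceil n^{1/3}\rceil$ and $n'=2n-3r$. By the Harris inequality, the two translates of $F_n$ by $\pm(n-r,n-r)$ both occur with probability at least $f(n)^2$. After removing $r$ layers, the two squares still share the origin, and their bounding box is $B_{2n-2r}$. Apply Lemmas~\ref{persist} and~\ref{merge} to the marks after time $t(n)$. For $C_0$ large, this gives $f(n')\ge f(n)^2/2$.

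Iterating from $m_0=n$ gives a sequence with $3/2\le m_{j+1}/m_j\le2$ and
\[
2^{-j}m_j\ge n-3n^{1/3}\sum_{i\ge0}2^{-2i/3}\ge n-9n^{1/3}.
\]
Since $f(m_j)\ge(f(n)/2)^{2^j}$, we get
\begin{equation}\label{double}
\frac{-\log f(m_j)}{2m_j}\le\frac{\log(2/f(n))}{2(n-9n^{1/3})}\qquad(j\ge0).
\end{equation}
With $n=n_0$, this shows that $\kappa<\gamma$. It also shows that each interval $[y,2y]$ with $y\ge n_0$ contains an $L$ with $f(L)\ge e^{-2\gamma L}$.

\step{Step 2. Growth by absorbing small squares.}
Let $m$ be large, depending on all the parameters, and suppose
\[
m^2\le L\le M/2,\qquad M\le\exp(\gamma m-m^{2/3}).
\]
Put $r=\lceil m^{2/3}\rceil$ and $N=4\lceil M/(2m-6r)\rceil$. We construct an increasing event $G$ with $F_L\cap G\subset F_M$ and
\begin{equation}\label{G}
\P(G)\ge(1-e^{-m})\big(1-e^{-Lf(m)/(20m)}\big)^N.
\end{equation}

Call $x$ a \df{seed} if $x+B_{m-r}$ is plus throughout $[t(m),t(M)]$ in the process in $x+B_{3m+D}$. Since $M^2e^{C\sqrt m}\lambda^{2m-1}\le1/2$, Lemma~\ref{persist} with $k=2m-1$ shows that $x$ is a seed with probability at least $f(m)/2$.

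Let $R_0=B_{L-r}$. Obtain $R_{j+1}$ from $R_j$ by moving one side outward by $2(m-r)$ and then moving all sides inward by $r$. Take the top, right, bottom and left sides in turn. Four steps increase the radius of the square by $2m-6r$. Stop at the first multiple $J$ of four with $R_J\supset B_M$, so that $J\le N$. Put $s_j=t(L)+3C_1Mj$. Then $s_J\le t(M)$ for large $m$.

For each $j<J$ choose $\lceil L/(10m)\rceil$ sites $x$, spaced $7m$ apart, at distance $m-r$ beyond the side of $R_j$ to be moved. Choose them so that their projections onto this side are at least $m$ from its ends. Each square $x+B_{m-r}$ then meets $R_j$, and removing $r$ layers from their bounding box gives $R_{j+1}$. Let $G$ be the intersection of the following events:
\begin{enumerate}
\item[(i)] for each $j<J$, one of the chosen sites is a seed;
\item[(ii)] for each $j<J$ and each chosen $x$, the event of Lemma~\ref{merge} holds for $R_j$ and $x+B_{m-r}$, with $n=3M$, $s=s_j$ and $T=M^2$;
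\item[(iii)] the process in $B_L$ started from all plus at time $t(L)$ contains $R_0$ until time $t(M)$.
\end{enumerate}
On $F_L\cap G$, induction on $j$ shows that $R_j$ is plus throughout $[s_j,t(M)]$ in the process in $B_{3M+D}$. Thus $F_M$ occurs. Events (ii) and (iii) fail with total probability at most $CM^4e^{-cm^{4/3}}\le e^{-m}$. For fixed $j$, the chosen sites are seeds independently. The Harris inequality gives \eqref{G}.

\step{Step 3. The cost $\kappa$ is zero.}
Let $m\to\infty$ along a sequence with $f(m)=e^{-2\kappa m+o(m)}$. Take $M=\lfloor\exp(\gamma m-m^{2/3})\rfloor$, and take $L\in[M/m,2M/m]$ with $f(L)\ge e^{-2\gamma L}$. Then
\[
N=(2+o(1))M/m,\qquad Lf(m)/(20m)=e^{(\gamma-2\kappa)m+o(m)}.
\]
Use $f(M)\ge f(L)\P(G)$ and $1-e^{-y}\ge\frac12\min(1,y)$ to obtain
\[
\frac{-\log f(M)}{2M}\le\max(2\kappa-\gamma,0)+o(1).
\]
Hence $\kappa\le\max(2\kappa-\gamma,0)$. Since $\kappa<\gamma$, this forces $\kappa=0$.

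\step{Step 4. Completing the proof.}
By Step 3 we can choose $n$ so that the right side of \eqref{double} is at most $\gamma/20$. Then $f(m_j)\ge e^{-\gamma m_j/10}$ for all $j$. Put $M_j=\lceil e^{\gamma m_j/5}\rceil$. For large $j$, Step 2 applies with $(m,L,M)=(m_j,M_j,M_{j+1})$, and \eqref{G} is at least $1-2e^{-m_j}$. By the Harris inequality, $\bigcap_{j\ge j_0}F_{M_j}$ has positive probability for some $j_0$. By ergodicity, some translate of this event occurs almost surely. So condition (a) of Proposition~\ref{criterion} holds with $L=\lfloor M_j/2\rfloor$, $t_0=t(M_j)$ and $K_0=\lceil8C_1\rceil$, for all large $j$.

The initial set in (b) contains $[-5L,2L]\times[-5L,-3L]$ and its reflection in the diagonal. Apply Lemma~\ref{persist} to these two rectangles with $r=\lceil L^{1/3}\rceil$ and $k=r^2$. Then apply Lemma~\ref{merge} to the two reduced rectangles, with $n=8L$. The probability of (b) tends to one as $L\to\infty$, and Proposition~\ref{criterion} finishes the proof.
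\end{proof}

The next lemma verifies \eqref{finite} whenever the plus density does not tend to zero.

\begin{lemma}\label{recur}
Let $d=2$, $0<q<1$ and $\delta=\limsup_t\P(0\in A_t)$. Then for every $n$,
\[
\limsup_{t\to\infty}\P(B_n\subset A_t)\ge(\delta/4)^4.
\]
\end{lemma}

\begin{proof}
Assume $\delta>0$. Let $\mu$ be a limit point of the law of $A_t$ with $\mu(0\in A)=\delta$. It has all lattice symmetries, and local increasing events are positively correlated under it.

Call a flip legal if the site disagrees with at least two neighbors, and lowering if it disagrees with at least three. As in \cite{NNS}, the expected number of lowering flips at a site is finite. Indeed, the density of disagreeing edges is bounded, no flip increases the number of these edges, and each lowering flip decreases it. Any finite sequence of legal flips is performed within one unit of time with probability bounded below. Therefore, $\mu$-almost surely, no finite sequence of legal flips contains a lowering flip.

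In particular, $A$ has no finite component, since such a component could be erased in lexicographic order and the last flip would be lowering. So the origin is joined by a plus path in $B_k$ to a given side of $B_k$ with probability at least $\delta/4$. It is joined to all four sides with probability at least $(\delta/4)^4$. In that case $[A]_2\supset B_k$, because the closure of a connected set is its bounding box. Letting $k\to\infty$ gives $\mu([A]_2=\Z^2)\ge(\delta/4)^4$.

Condition on this translation-invariant event. Alternately on the even and odd sublattices, flip all minus sites with at least two plus neighbors. Each of these flips can be reached by finitely many legal flips, so none is lowering. Every edge has exactly one endpoint in the sublattice being updated, so the expected density of disagreeing edges stays constant. It also tends to zero, since each site is eventually plus. Hence it was zero at the start, and $A=\Z^2$. Thus $\mu(A=\Z^2)\ge(\delta/4)^4$.
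\end{proof}

\section{Decay of droplets for $d=2$}\label{decay2}

\begin{proposition}\label{ext2}
There is an absolute constant $C$ such that the planar model fixates at $-1$ whenever $\eps\ge Cp$.
\end{proposition}

For an $a\times b$ rectangle $R$, put $\phi(R)=a+b$ and $k(R)=\min(a,b)-1$. We call $\phi(R)$ the \df{size} of $R$, and of any cluster with bounding box $R$. Let $E(R,t)$ be the event that some cluster with bounding box $R$ survives to time $t$. Put $\tau=12/\eps$. All constants in this section are absolute.

\begin{lemma}\label{crude}
With $\phi=\phi(R)$ and $k=k(R)$,
\[
\P(E(R,t))\le2\phi^{2\phi}p^{\phi/2}\exp\Big(-\frac t{9\phi^2\tau^k}\Big).
\]
\end{lemma}

\begin{proof}
The trace of the cluster has edge boundary at least $2\phi$. Adding a site with two earlier neighbors does not increase the edge boundary. Hence $|A_0\cap R|\ge\phi/2$, which has probability at most $\phi^{2\phi}p^{\phi/2}$. Independently of this, the process in $R$ started from all plus must survive to time $t$.

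Suppose the rows of $R$ have length $k+1$, and consider the highest nonempty row. We try to erase it in $k+1$ unit time intervals. In the $i$th interval we ask for no up mark at sites $i-1$ and $i$ of the row, and for a noise mark at site $i$. For the last site any down mark will do. The sites before $i-1$ have at most one plus neighbor and stay minus, so these events erase the row permanently.

Since $e^{-2}(1-e^{-1})>1/12$, each attempt succeeds with probability at least $\tau^{-k}/12$. So from any state the mean extinction time is at most $12ab\tau^k\le3\phi^2\tau^k$. Apply Markov's inequality on consecutive intervals of length $6\phi^2\tau^k$.
\end{proof}

\begin{lemma}\label{BK}
Let $F$ be the event that some sequence of sites from a given finite list carries marks at increasing times in $[0,s]$. Let $(R_i,s_i)$ be finitely many given rectangles and times. The probability that the events $E(R_i,s_i)$ are witnessed by clusters disjoint in space-time, and that $F$ is witnessed by marks outside these clusters, is at most $\P(F)\prod_i\P(E(R_i,s_i))$.
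\end{lemma}

\begin{proof}
Only finitely many sites matter. First allow only clusters of duration at most $T$. Divide $[0,T]$ into intervals of length $h$. Keep the first mark of each site in each interval, and move it to a deterministic time in that interval, different for different sites. Almost surely, for small $h$ this discards no mark and preserves the order of the marks and the times $s,s_i$. It then changes none of the events.

The discretized model is a finite product space. Each cluster certifies its event using only the variables that it covers. So Reimer's inequality \cite{Re} applies. Let $h\to0$ and then $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ext2}]
We choose a large constant $K$ and then a larger constant $K_1$. Put $\theta=K_1\sqrt p$ and assume $\eps\ge24K_1^2p$. Then $\tau\theta^2\le1/2$ and $\theta\le1/2$. Define
\[
\Psi(x)=K\sqrt x+K\sum_{k\ge0}2^{-k}\min(x,\theta^{-k}),\qquad W(x)=\theta^xe^{-\Psi(x)}.
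\]
We prove by induction on $\phi=\phi(R)$ that
\begin{equation}\label{W}
\P(E(R,0))\le W(\phi).
\end{equation}
Since $\Psi(\phi)\le3K\phi$, we have $W(\phi)\ge(K_1e^{-3K})^\phi p^{\phi/2}$. So Lemma~\ref{crude} gives \eqref{W} for $\phi\le5$ when $K_1$ is large.

If \eqref{W} holds for a rectangle $R$, then combining it with Lemma~\ref{crude} gives
\begin{equation}\label{Wt}
\P(E(R,t))\le C\phi^8W(\phi)\min\big(1,(\tau^{k(R)}/t)^2\big).
\end{equation}
Here we used $p^{\phi/2}\le W(\phi)$, and the inequality $\min(1,e^{\beta-y})\le((\beta+2)/y)^2$ with $\beta=\log(2\phi^{2\phi})\le2\phi^2$. The minimum in \eqref{Wt} is read as $1$ when $t=0$.

\step{Step 1. Two simple cases.}
Let $\phi\ge6$, and let $H$ be a cluster with bounding box $R$. A \df{subcluster} at time $s$ is a component of $H$ restricted to $[0,s]$. Subclusters merge when a site adjacent to them enters $H$, and their bounding boxes change only in this way. We may assume that no subcluster has bounding box $R$ before the final time. Call a subcluster \df{big} if its size exceeds $2\phi/3$.

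If a subcluster is big at time $0$, it has more than $2\phi/3-1\ge\phi/2$ sites. So $A_0\cap R$ contains a connected set of $\lceil\phi/2\rceil$ sites. This has probability at most $\phi^2C^\phi p^{\phi/2}\le W(\phi)/3$.

If two subclusters are big at the same time, both have size less than $\phi$. By induction, Lemma~\ref{BK} and concavity of $\Psi$, this has probability at most
\[
\phi^8W(2\phi/3)^2\le\phi^8e^{-\Psi(\phi)/3}W(\phi)\le W(\phi)/3.
\]

Let $P_*$ be the probability that a cluster $H$ exists for which neither case occurs. It remains to show that $P_*\le W(\phi)/3$.

\step{Step 2. Pieces and chains.}
The first big subcluster is created by a merger. Choose one of the subclusters in that merger as the \df{root}. The \df{main subcluster} is the root before this merger, and the unique big subcluster afterwards. The \df{pieces} are the root and the subclusters that merge into the main one, each taken just before its merger. They are disjoint in space-time, have size at most $2\phi/3$, and cover $H_0$.

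A piece $i$ other than the root has a bounding box $R_i$ and a merging time $t_i$, and it witnesses $E(R_i,t_i)$. Just before $t_i$, the main subcluster contains a site $z_i$ with $\|z_i-y_i\|_1\le2$ for some $y_i\in R_i$.

Fix $e\in\{\pm e_1,\pm e_2\}$, and write $h_e(S)=\max_{x\in S}\langle x,e\rangle$. We trace the extreme point in direction $e$ backward in time, in the spirit of Toom's argument \cite{To}. Choose a piece $i$ with $h_e(R_i)=h_e(R)$. If it is not the root, follow $z_i$ backward from just before $t_i$. On reaching the mark at which the current site $x$ entered $H$, move to a neighbor in $H$ other than $x-e$. Such a neighbor exists because $x$ had at least two. Stop on first entering a piece $j$, at a site $u_{i,e}\in R_j$. Repeat from $j$, until the root is reached.

Read forward, this gives a \df{chain} of pieces starting at the root. If $j$ immediately precedes $i$ in the chain, there is a chronological path from $u_{i,e}$ to $z_i$, and
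\[
v_{i,e}:=h_e(R_j)-\langle z_i,e\rangle\ge0.
\]
The marks on the successive paths of a chain occur at increasing times and lie in no piece. Those up to piece $i$ occur before $t_i$.

Discard the pieces that lie in none of the four chains. Number the others $0,\dots,N$, with the root first and the rest in order of merging time. Put $\phi_i=\phi(R_i)$ and $k_i=k(R_i)$. For $i\ge1$, let $D_i$ be the set of directions whose chains contain $i$. Call $i$ \df{free} if $D_i$ lies on a single axis.

Telescope along each chain and use $\sum_eh_e(R)=\phi-2$. This gives
\[
\phi=\phi_0+\sum_{i\ge1}\sum_{e\in D_i}\big(h_e(R_i)-\langle z_i,e\rangle-v_{i,e}\big).
\]
Now $h_e(R_i)-\langle z_i,e\rangle$ is at most the nonnegative number
\[
h_e(R_i)-\langle y_i,e\rangle+\max(\langle y_i-z_i,e\rangle,0).
\]
The sum of these numbers over all four directions is at most $\phi_i$. Their sum over two opposite directions is at most $\phi_i-k_i$. Therefore
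\begin{equation}\label{loss}
\sum_{i=0}^N\phi_i\ge\phi+\sum_{i,e}v_{i,e}+\sum_{i\text{ free}}k_i.
\end{equation}

\step{Step 3. Coding the pieces.}
Assign each free piece $i$ to one direction $e\in D_i$, by a fixed rule. Let $\Delta_i$ be the component of $z_i-u_{i,e}$ perpendicular to $e$, so that $|\Delta_i|<\phi$. Let $S_i$ be the sum of $|\Delta_j|$ over the free pieces $j\le i$ assigned to $e$. Call $i$ \df{fast} if $t_j<S_j/400$ for some free $j\ge i$ assigned to $e$, and \df{slow} otherwise. In each direction the fast pieces precede the slow ones. A slow piece witnesses $E(R_i,S_i/400)$.

The \df{code} consists of the following data:
\begin{enumerate}
\item[(i)] $N$, the sizes $\phi_i$, and the position of $R_0$ in $R$;
\item[(ii)] for each piece, its side lengths, the set $D_i$, its label as fast or slow, and the positions relative to $R_i$ of $z_i$ and of the at most four sites $u_{j,e}$ at which a chain leaves it;
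\item[(iii)] the numbers $v_{i,e}$ and $\Delta_i$.
\end{enumerate}
Given $\phi_i\ge2$, there are at most $\phi_i^C$ choices in (ii) for piece $i$. The code determines all the rectangles and path endpoints, by induction on $i$. Indeed, for a piece that is not free, the numbers $v_{i,e}$ give both coordinates of $z_i$. For a free piece they give one coordinate, and $\Delta_i$ gives the other.

Fix a code. Let $S_*$ be the largest $S_i$ among fast pieces, or $0$ if there are none. In the chain attaining $S_*$, take the paths up to its last fast piece, and cut each at its first visit to its endpoint. They have at least $S_*$ steps in total, and their marks occur before time $S_*/400$. Since the endpoints are known, there are at most $4^{S_*}$ possibilities for the first $S_*$ steps. The probability that one of these carries the required marks is at most
\[
4^{S_*}\frac{(2S_*/400)^{S_*}}{S_*!}\le16^{-S_*}\le\prod_{i\text{ fast}}2^{-|\Delta_i|}.
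\]
Put
\[
g(S)=\sup_{k\ge0}\theta^k\min\big(1,(\tau^k/S)^2\big).
\]
By Lemma~\ref{BK}, \eqref{Wt} and \eqref{loss}, the code occurs with probability at most
\begin{equation}\label{code}
\theta^\phi\prod_{i=0}^N\phi_i^Ce^{-\Psi(\phi_i)}\prod_{i,e}\theta^{v_{i,e}}\prod_{i\text{ fast}}2^{-|\Delta_i|}\prod_{i\text{ slow}}g(S_i).
\end{equation}

\step{Step 4. Summing over positions.}
Each sum over a $v_{i,e}$ contributes at most $2$, and each sum over a fast $\Delta_i$ at most $3$. For the slow pieces, write $g\le g_1+2/\phi$, where $g_1$ is the supremum restricted to those $k$ with $\theta^{-k}\le\phi/2$. Then $g_1\le1$. Since $\theta\tau\le(2\theta)^{-1}$,
\[
\sum_{S\ge0}g_1(S)\le3\Gamma,\qquad\text{where }\Gamma=\sum_{k\ge0:\ \theta^{-k}\le\phi/2}2^{-k}\theta^{-k}.
\]

Consider the $n$ slow pieces assigned to one direction, and expand $\prod_i(g_1(S_i)+2/\phi)$. Let $I$ be the set of indices at which $g_1$ is chosen. Given the fast displacements, the numbers $|\Delta_i|$ are determined by the nondecreasing sequence $(S_i)_{i\in I}$ together with $(|\Delta_i|)_{i\notin I}$. Each of the latter has at most $\phi$ values, so its sum contributes at most $2$. The sum over nondecreasing sequences is at most
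\[
2^{|I|}\prod_{S\ge0}\big(1-g_1(S)/2\big)^{-1}\le2^{|I|}e^{3\Gamma}.
\]
Including the choices of $I$ and of the signs, the total is at most $8^ne^{3\Gamma}$. So summing \eqref{code} over codes gives
\begin{equation}\label{sum}
P_*\le\phi^2\theta^\phi e^{12\Gamma}\sum_{N\ge0}\ \sum_{\phi_0,\dots,\phi_N}\ \prod_{i=0}^N\phi_i^Ce^{-\Psi(\phi_i)}.
\end{equation}
Here $2\le\phi_i\le2\phi/3$ and $\sum_i\phi_i\ge\phi$, and $C$ does not depend on $K$ or $K_1$.

\step{Step 5. Completing the proof.}
For such sizes, any nonnegative concave function $\psi$ with $\psi(0)=0$ satisfies $\sum_i\psi(\phi_i)\ge\frac32\psi(2\phi/3)$. For $\psi(x)=\min(x,\ell)$, the right side is at least $\psi(\phi)$, and it equals $\psi(\phi)+\ell/2$ when $\ell\le\phi/2$. For the square root we get $0.9\sum_i\sqrt{\phi_i}\ge1.1\sqrt\phi$. Hence
\[
\sum_i\Psi(\phi_i)\ge\Psi(\phi)+\frac K2\Gamma+\frac K{10}\sqrt\phi+\frac K{10}\sum_i\sqrt{\phi_i}.
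\]
Choose $K\ge24$ so large that $\sum_{n\ge2}n^Ce^{-K\sqrt n/10}\le1/2$, and that $n^2e^{-K\sqrt n/10}\le1/3$ for all $n\ge2$. Then \eqref{sum} gives $P_*\le W(\phi)/3$. This proves \eqref{W}, and with it \eqref{Wt}, for all rectangles.

Finally, $\theta^{\phi(R)}\tau^{k(R)}\le1$ and $\min(1,y^2)\le y$. So \eqref{Wt} yields
\[
\P(0\in A_s\text{ for some }s\ge t)\le\sum_{R\ni0}\P(E(R,t))\le\frac Ct\sum_{R\ni0}\phi(R)^8e^{-K\sqrt{\phi(R)}}\le\frac Ct.
\]
Letting $t\to\infty$ proves fixation at $-1$.
\end{proof}

\section{Decay of droplets for $d\ge3$}\label{decay3}

In this section $d\ge3$ and $\nu=2^{d-1}$. Constants depend only on $d$.

\begin{proposition}\label{ext3}
There is $c>0$ such that, for small $p$ and $\eps\ge1/\exp_{d-1}(cp^{-\nu})$, the model fixates at $-1$.
\end{proposition}

Let $u(m)$ be the probability that the origin lies in the trace of a cluster of diameter exactly $m$. Call an integer $k$ \df{good} if
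\[
\sum_{m=k}^{2k}u(m)\le\exp(-k^{1/4}).
\]
We first find a long interval of good scales, uniformly in $q$. We then use the noise to pass to all large scales.

\subsection{The initial scales}

\begin{lemma}\label{cover}
For small $p$ there are a time $t$, an integer $b\asymp\log(1/p)$, and random sets $X_1,X_2,X'$ such that:
\begin{enumerate}
\item $A_t\subset X_1\cup X_2$, and $A_s\subset X'$ for all $s\le t$;
\item $\{x\in X_1\}$ is determined by the randomness in $x+B_{6\nu}$, and $\{x\in X_2\}$ and $\{x\in X'\}$ by that in $x+B_b$;
\item $\P(x\in X_1)\le Cp^\nu$, $\P(x\in X_2)\le Cp^{3\nu}$ and $\P(x\in X')\le p^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite nonempty subset of a cubic lattice with minimum degree at least $j$ has at least $2^j$ points. This follows by induction on $j$, since two opposite extreme layers each have minimum degree at least $j-1$. If a finite nonempty set in $\Z^d$ has minimum degree at least $d$, then each of its $d$ coordinate projections has minimum degree at least $d-1$, as one sees from the top point of each fiber. So its edge boundary is at least $2d\nu$.

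The dynamics never increases the edge boundary. Hence a process started from fewer than $\nu$ plus sites always has a plus site with fewer than $d$ plus neighbors, until it dies. Any down mark removes such a site. If the initial sites lie in $x+B_{2\nu}$, the process stays in this cube. It therefore dies in each unit of time with probability at least $c$, uniformly in $q$.

Take $t=C\log(1/p)$ with $C$ large, and $b=\lceil30dt\rceil$. Put $x$ in $X_1$ if $x+B_{6\nu}$ contains at least $\nu$ sites of $A_0$. Put $x$ in $X_2$ if one of the following holds:
\begin{enumerate}
\item[(i)] a $b$-step chronological path in $[0,t]$ ends at $x$;
\item[(ii)] $x+B_b$ contains more than $3\nu$ sites of $A_0$;
\item[(iii)] the process started from some set of fewer than $\nu$ sites of $x+B_{2\nu}$ survives to time $t$.
\end{enumerate}
Put $x$ in $X'$ if (i) holds or $x+B_b$ meets $A_0$. Statements 2 and 3 follow, as does the inclusion $A_s\subset X'$.

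If $x\in A_t\setminus X_2$, then $x\in A_t^{x+B_b}$. The corresponding cluster $H$ has diameter at most $2|H_0|$ by Lemma~\ref{AL}. Since (ii) and (iii) fail, $\nu\le|H_0|\le3\nu$. So $x\in X_1$.
\end{proof}

The next proof adapts the slicing method of \cite{CC,CM} to the dependent set $X=X_1\cup X_2$. The renormalization in Step 3 is the standard one for Boolean percolation, as in \cite{Go}.

\begin{lemma}\label{initial}
For small $p$, every $k$ with $b^{3^d}\le k\le\exp_{d-2}(cp^{-\nu})$ is good.
\end{lemma}

\begin{proof}
Call $X$ a $d$-field. An $(r-1)$-field is obtained from an $r$-field by restricting it to two consecutive coordinate hyperplanes and projecting to $\Z^{r-1}$. Every field has density at most $Cp^\nu$, and its restrictions to sets at mutual distance more than $2b$ are independent.

For $2\le r<d$, let $u_r(m)$ be the supremum, over $r$-fields and sites, of the probability that the site lies in a set of diameter $m$ that is $r$-spanned by the field. Put $u_d=u$. For small constants $c_1,c_2$, define
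\[
N_2=\lfloor c_1p^{-\nu}\rfloor,\qquad N_3=\lfloor e^{c_2N_2}\rfloor,\qquad N_{r+1}=\lfloor\exp(N_r^{1/4})\rfloor\quad(r\ge3).
\]
We prove by induction on $r$ that
\begin{equation}\label{ur}
u_r(m)\le\exp(-m^{1/3})\qquad\text{for }b^{3^r}\le m\le2N_r,
\end{equation}
with the stronger bound $e^{-cm}$ when $r=2$. The case $r=d$ implies the lemma.

\step{Step 1. The case $r=2$.}
A spanned set of diameter $m$ containing the origin lies in $B_m$. It extends at least $m/2$ from the origin in some coordinate direction, say $e_1$. By Lemma~\ref{AL}, the field meets every pair of consecutive columns of $[0,m/2]\times[-m,m]$.

Choose at least $m/(10b)$ strips, each made of $b$ consecutive disjoint pairs of columns, at mutual distance more than $2b$. The projection of $X_2$ meets a given strip with probability at most $Cbmp^{3\nu}\le p^\nu$. The projection of $X_1$ meets a given pair of columns with probability at most $Cmp^\nu\le1/2$, for $c_1$ small. These last events are independent if we keep every $(6\nu+1)$th pair. So the field meets all pairs in a strip with probability at most
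\[
p^\nu+2^{-b/(6\nu+1)}\le e^{-cb}.
\]
Independence of the strips gives $u_2(m)\le e^{-cm}$.

\step{Step 2. Slicing.}
Let $3\le r\le d$ and $b^{3^r}\le m\le2N_r$. Write $X$ for the $r$-field under consideration, and put $X'=\emptyset$ if $r<d$. The connected set in the definition of $u_r(m)$, taken to contain the origin, lies in $B_m$ and in $[X\cap B_m]_r\cup X'$. For $r=d$ this uses Lemma~\ref{cover}. The set extends at least $m/2$ in some coordinate direction, say $e_r$.

Partition $\Z^r$ into the double layers $\{x_r\in\{2j,2j+1\}\}$. Each has an $(r-1)$-field. A \df{plate} is the preimage, in a double layer, of a set that is $(r-1)$-spanned by this field. A site has only one neighbor outside its double layer. Hence the preimages of the $(r-1)$-closures of the projections of $X\cap B_m$ form an $r$-closed set. So $[X\cap B_m]_r$ is covered by plates lying over $[-m,m]^{r-1}$.

Let $h=2\lceil\sqrt m/2\rceil$, and consider the slabs
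\[
B_m\cap\{2jh\le x_r<(2j+1)h\},\qquad0\le j\le\sqrt m/5.
\]
Each slab must be crossed in direction $e_r$ by the union of $X'$ and the plates contained in the slab. These crossing events are independent. If each has probability at most $1/2$, then $u_r(m)\le2d\cdot2^{-\sqrt m/5}$, which gives \eqref{ur}.

\step{Step 3. A slab is unlikely to be crossed.}
By Lemma~\ref{AL} and induction, the probability that a slab contains a plate of diameter at least $N_{r-1}$ is at most
\[
(4N_r+1)^d\sum_{n=N_{r-1}}^{2N_{r-1}}u_{r-1}(n).
\]
For $c_2$ small, this tends to zero as $p\to0$.

Let $Y$ be the union of $X'$ and all plates in $\Z^r$ of diameter less than $N_{r-1}$. Let $\rho(n)$ be the supremum over $x$ of the probability that $Y$ joins $x+B_n$ to the complement of $x+B_{2n}$. Put $n_*=b^{3^{r-1}}$. For $n\ge n_*$, induction shows that a plate of diameter in $[n,N_{r-1})$ meets $x+B_{300n}$ with probability at most $e^{-n^{1/4}}$.

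Without such plates, a crossing at scale $100n$ gives two crossings at scale $n$, centered at least $50n$ apart, that use only $X'$ and plates of diameter less than $n$. These two events are independent, and their centers can be taken from a list of bounded length. Thus
\[
\rho(100n)\le C\rho(n)^2+e^{-n^{1/4}},\qquad\rho(n_*)\le Cn_*^dp^{1/2}+e^{-n_*^{1/4}}.
\]
The second bound holds because every plate meets $X$. It follows that $\rho(n)\le n^{-3d}$ for all $n=100^in_*$, when $p$ is small. Since $h\ge n_*^{3/2}$, one such $n$ lies in $[h/400,h/4]$. So $Y$ crosses a slab with probability at most $(2m+1)^dn^{-3d}\le Cm^{-d/2}$. This completes the induction.
\end{proof}

\subsection{Inductive argument}

\begin{lemma}\label{barrier}
There is $k_*=k_*(d)$ with the following property. Suppose that $k_0,k_1$ are good and
\[
\max(k_*,\log(1/\eps))\le k_0\le k_1\le\exp(k_0^{1/8}).
\]
Then every integer $M$ with $k_0^{d+2}\le\log M\le k_1^{1/8}$ is good.
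\end{lemma}

\begin{proof}
A cluster of diameter in $[M,2M]$ through the origin lies in $Q=B_{2M}$. It extends at least $M/2$ in some coordinate direction, say $e_d$. With $h=\lceil M^{2/3}\rceil$, it crosses each of the disjoint slabs
\[
Q\cap\{3jh\le x_d<3(j+1)h\},\qquad0\le j\le M^{1/3}/7.
\]
For each slab $\Sigma$ we define an event of probability at least $1/2$, determined by the randomness in $\Sigma$, that prevents such a crossing. Then $u(m)\le2d\cdot2^{-M^{1/3}/7}$ for $M\le m\le2M$, and $M$ is good.

\step{Step 1. The blocking event.}
Put $t=\sqrt M$ and $n=\lceil\log M\rceil\le k_1$. Call $x$ \df{heavy} if it lies in the trace of a cluster in $\Sigma$ with diameter in $[k_0,2k_0]$. We require that:
\begin{enumerate}
\item[(a)] there is no $h$-step chronological path in $\Sigma$ during $[0,t]$;
\item[(b)] no cluster in $\Sigma$ has diameter at least $k_1$;
\item[(c)] no cluster in $\Sigma$ of diameter less than $k_0$ survives to time $t$;
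\item[(d)] no cube $x+B_{k_1^4}$ with $x\in\Sigma$ contains $n$ heavy sites at mutual distance more than $4k_0$.
\end{enumerate}
Each failure probability tends to zero as $k_*\to\infty$. For (a), use \eqref{speed}. For (b), Lemma~\ref{AL} gives the bound $(4M+1)^de^{-k_1^{1/4}}$, and $k_1^{1/4}\ge\log^2M$.

For (c), consider the process in a cube with $V=(2k_0+1)^d$ sites. It dies during a unit time interval if the only marks are one noise mark per site, in lexicographic order. This has probability
\[
e^{-2V}\eps^V/V!\ge\exp(-Ck_0^{d+1})\ge M^{-1/4}.
\]
So (c) fails with probability at most $(4M+1)^d\exp(-M^{1/4}/2)$.

For (d), sites at mutual distance more than $4k_0$ are heavy independently. The failure probability is thus at most
\[
(4M+1)^d\big((2k_1^4+1)^de^{-k_0^{1/4}}\big)^n.
\]
This is small because $\log k_1\le k_0^{1/8}$ and $n\ge\log M$.

\step{Step 2. The survivors have a small closure.}
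Assume (a)--(d). Let $Z$ be the $k_1$-neighborhood of $A_t^\Sigma$, and let $Y=[Z]_2$. We claim that all components of $Y$ have diameter less than $k_1^3$.

Otherwise there is a set $S$, $2$-spanned by $Z$, with diameter in $[k_1^3,2k_1^3]$. By (b), (c) and Lemma~\ref{AL}, each point of $Z$ is within distance $2k_1$ of a heavy site. By (d), $Z\cap S$ is then covered by at most $k_1$ cubes of radius $6k_1$. So it meets at most $13k_1^2$ hyperplanes in each coordinate direction. But Lemma~\ref{AL} requires it to meet at least $k_1^3/2$ hyperplanes in some direction. This proves the claim.

\step{Step 3. No crossing.}
Let $\Sigma'$ be the middle third of $\Sigma$, and let $U$ be the union of the two half-spaces above and below $\Sigma'$. By (a), $A^Q$ and $A^\Sigma$ agree on $\Sigma'$ up to time $t$. Hence $A_t^Q\subset Y\cup U$. A site outside $Y\cup U$ has at most one neighbor in $Y$ and at most one in $U$. Since $d\ge3$, it follows that $A_s^Q\subset Y\cup U$ for all $s\ge t$.

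Suppose that a space-time path of plus spins of $A^Q$ crosses $\Sigma'$ while staying inside it. By (b), each portion of the path in the time interval $[0,t]$ has spatial diameter less than $k_1$. Since $k_1^3<h-1$, no such portion is the whole path. Each therefore reaches time $t$ at a site of $A_t^\Sigma$, and so stays in $Z$. The rest of the path lies in $Y$. Thus a component of $Y$ crosses $\Sigma'$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ext3}]
Put $J=64(d+2)(d+3)$ and $a=\lceil\exp_{d-2}(cp^{-\nu})\rceil$, so that $\log(1/\eps)\le a$. If $c$ and $p$ are small, Lemma~\ref{initial} shows that all integers in $[a,a^J]$ are good. We prove by induction that every $M\ge a_1:=\lceil\exp(a^{d+2})\rceil$ is good.

Let $y=\log M$, and let $\mathcal G$ be the set of integers in $[a,a^J]\cup[a_1,M)$, all of which are good. Let $k_0$ be the largest element of $\mathcal G$ that is at most $y^{1/(d+2)}$. Let $k_1$ be the smallest element that is at least $y^8$. Both exist; for $M=a_1$, note that $y^8\le a^J$. To apply Lemma~\ref{barrier}, we only need $\log k_1\le k_0^{1/8}$.

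If $y^8\le a^J$ or $y^{1/(d+2)}\ge a_1$, then $k_0=\lfloor y^{1/(d+2)}\rfloor$ and $k_1=\lceil y^8\rceil$, and the inequality holds. Otherwise $k_0\ge a^{8(d+3)}$ and $k_1\le a_1^{8(d+2)}$, so that
\[
\log k_1\le Ca^{d+2}\le a^{d+3}\le k_0^{1/8}.
\]
This completes the induction, and shows that $\sum_mu(m)<\infty$. For every $k$,
\[
\P(0\in A_s\text{ for some }s\ge t)\le\sum_{m>k}u(m)+\P\big(A_t^{B_k}\ne\emptyset\big).
\]
The process in a finite cube dies almost surely, since $\eps>0$. Let $t\to\infty$ and then $k\to\infty$.
\end{proof}

\section{Proofs of the main theorems}\label{finish}

\begin{proof}[Proof of Theorem~\ref{main}]
Part 1 is Propositions~\ref{ext2} and~\ref{ext3}. Part 2 for $d\ge3$ is Proposition~\ref{upper}.

For part 2 with $d=2$, choose $C$ with $(2/C)^2\le c_0/2$, where $c_0$ is from Lemma~\ref{mbp}. By monotonicity we may take $\eps=p/C$. For small $p$ we then have $q\ge3/4$ and $\lambda^2\le c_0p^2/2$. Let $n=\lceil\log^2(1/p)\rceil$. An occupied diagonal fills $\Lambda_{n+1}$ under modified bootstrap percolation. So Lemma~\ref{mbp} and translation invariance give a time $t_*$ with
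\[
\P(B_n\subset A_{t_*})\ge\tfrac12(c_0p^2)^{n+1}.
\]
The ratio of this bound to the right side of \eqref{finite}, with $n_0=n$, is at least
\[
\tfrac14\,2^{\,n-9n^{1/3}}(c_0p^2)^{9n^{1/3}+1}.
\]
This tends to infinity as $p\to0$, because $n^{1/3}\log(1/p)=o(n)$. Apply Proposition~\ref{nucleate} with $q_0=3/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{plane}]
For $q=1$, exponential fixation follows from Theorem~\ref{main} and monotonicity in $p$. Let $1/2<q<1$. If $\P(0\in A_t)$ does not tend to zero, Lemma~\ref{recur} gives \eqref{finite} for all large $n_0$, with a suitable $t_*$. Proposition~\ref{nucleate} with $q_0=q$ then gives exponential fixation.

If $q>q_c(p,2)$, then $\P(0\in A_t)\to1$. If $p\ge1/2$, then monotonicity and spin-flip symmetry give
\[
\P_{p,q}(0\in A_t)\ge\P_{1/2,1/2}(0\in A_t)=1/2.
\]
So the second alternative holds in both cases, and $q_c(1/2,2)\le1/2$. The same symmetry rules out fixation at $+1$ when $p=1/2$ and $q\le1/2$.
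\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and J. L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A} 21 (1988), 3801--3813.

\bibitem{Bl} D. Blanquicett. Fixation for two-dimensional $\mathcal U$-Ising and $\mathcal U$-voter dynamics. arXiv:2003.02420.

\bibitem{CDN} F. Camia, E. De Santis and C. M. Newman. Clusters and recurrence in the two-dimensional zero-temperature stochastic Ising model. \emph{Ann. Appl. Probab.} 12 (2002), 565--580.

\bibitem{CC} R. Cerf and E. N. M. Cirillo. Finite size scaling in three-dimensional bootstrap percolation. \emph{Ann. Probab.} 27 (1999), 1837--1850.

\bibitem{CM} R. Cerf and F. Manzo. The threshold regime of finite volume bootstrap percolation. \emph{Stochastic Process. Appl.} 101 (2002), 69--82.

\bibitem{DPS} M. Damron, L. Petrov and D. Sivakoff. Coarsening model on $\Z^d$ with biased zero-energy flips and an exponential large deviation bound for ASEP. \emph{Comm. Math. Phys.} 362 (2018). arXiv:1708.05806.

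\bibitem{FSS} L. R. Fontes, R. H. Schonmann and V. Sidoravicius. Stretched exponential fixation in stochastic Ising models at zero temperature. \emph{Comm. Math. Phys.} 228 (2002), 495--518.

\bibitem{Ga} J. G\"artner. Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes. \emph{Stochastic Process. Appl.} 27 (1988), 233--260.

\bibitem{GS} R. Gheissari and A. Sly. Rapid phase ordering of Ising dynamics on $\Z^2$. arXiv:2605.08052.

\bibitem{Go} J.-B. Gou\'er\'e. Subcritical regimes in the Poisson Boolean model of continuum percolation. \emph{Ann. Probab.} 36 (2008), 1209--1220.

\bibitem{GRS} S. Greenberg, D. Randall and A. P. Streib. Sampling biased monotonic surfaces using exponential metrics. arXiv:1704.07322.

\bibitem{HT} I. Hartarsky and F. L. Toninelli. Kinetically constrained models out of equilibrium. \emph{Probab. Math. Phys.} 5 (2024), 461--489. arXiv:2212.08437.

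\bibitem{Ho} A. E. Holroyd. The metastability threshold for modified bootstrap percolation in $d$ dimensions. \emph{Electron. J. Probab.} 11 (2006), 418--433.

\bibitem{LSS} T. M. Liggett, R. H. Schonmann and A. M. Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.

\bibitem{Mo} R. Morris. Zero-temperature Glauber dynamics on $\Z^d$. \emph{Probab. Theory Related Fields} 149 (2011), 417--434.

\bibitem{NNS} S. Nanda, C. M. Newman and D. L. Stein. Dynamics of Ising spin systems at zero temperature. In \emph{On Dobrushin's Way}, Amer. Math. Soc., 2000, 183--194.

\bibitem{Re} D. Reimer. Proof of the van den Berg--Kesten conjecture. \emph{Combin. Probab. Comput.} 9 (2000), 27--32.

\bibitem{To} A. L. Toom. Stable and attractive trajectories in multicomponent systems. In \emph{Multicomponent Random Systems}, Dekker, 1980, 549--575.

\end{thebibliography}

\end{document}
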